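\documentclass[prb,twocolumn]{revtex4}

\usepackage{amsmath,amssymb}

\newcommand{\Tr}{{\rm Tr}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}

\begin{document}

\title{Spin-boson dynamics at strong coupling without a dynamical sign problem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A Monte Carlo scheme with positive weights is constructed for the populations and coherences of a two level system in an Ohmic or sub-Ohmic reservoir, and its error and cost are bounded rigorously at arbitrary coupling. Reaching time $t$ with accuracy $\epsilon$ takes a number of operations polynomial in $t/\epsilon$, down to zero temperature. For sub-Ohmic reservoirs the degree of the polynomial is independent of the coupling strength. At any fixed positive temperature the cost is $(t/\epsilon^2)(t/\epsilon)^{o(1)}$, almost linear in time. The best previous guarantee for sub-Ohmic or thermal reservoirs was quasi-polynomial. The scheme replaces the bath by entangled pointers which measure the spin and feed the outcomes back. The unread pointers are shown to stay in a small subspace that moves with the measurement record.
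\end{abstract}

\maketitle

\section{Introduction}

A two level system coupled to harmonic oscillators, the spin-boson model, is the basic description of decoherence and relaxation in qubits, defects and charge transfer complexes \cite{leggett}. Its dynamics is hardest to compute for strong friction, low temperature and a spectral density $J(\omega)\sim\alpha\omega^s$ with $s\leq1$. There is then no small parameter, and the memory of the bath decays only algebraically.

Path integral Monte Carlo (PIMC) is exact in this domain, but the dynamical sign problem makes its cost exponential in the simulated time $t$. Kast and Ankerhold \cite{kast} reduced the cost to linear by chaining short simulations, each restarted from a fitted product state (CH-PIMC). A restart discards system-bath correlations, and the error is judged from the smoothness of the resulting curve. They found the method reliable for incoherent relaxation at sufficiently high temperature. They also found that it fails at zero temperature and when coherences are strong. Inchworm Monte Carlo, tensor networks and hierarchical equations have since reached long times in practice \cite{practice}, with their efficiency at strong coupling resting on numerical evidence.

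Less has been proved. The bath correlation function can be compressed to polylogarithmically many exponentials \cite{huang}, but the Fock space of the associated modes must still be truncated. For the Ohmic bath at zero temperature, Vilkoviskiy and Abanin \cite{vilkoviskiy} obtained a bond dimension of order $t^4/\epsilon^2$ at accuracy $\epsilon$. They left finite temperature and sub-Ohmic baths open. For these cases the best bound known to us is the quasi-polynomial running time $\exp[O(\ln^3(t/\epsilon))]$ of Trowbridge (Theorem 9(a) of Ref.~\onlinecite{trowbridge}), which holds for a broad class of spectral densities. For bosonic baths that work reaches polynomial time when the bath is gapped and at zero temperature.

Here we give a polynomial algorithm for the Ohmic and sub-Ohmic reservoirs of Ref.~\onlinecite{kast} at all couplings and temperatures. At positive temperature we almost recover the linear cost of CH-PIMC, now with a proven error bound and also for coherent dynamics.

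Several ingredients have precedents. Di\'osi \cite{diosi} represented a bath with a real correlation function by entangled von Neumann pointers, and noted that feedback accounts for a complex one. The conditional state of the spin alone is then mixed \cite{wiseman}, so we propagate it together with the unread pointers. Truncated and co-moving Fock bases are familiar from quantum trajectory methods \cite{moving}, and so is the separation of classical noise \cite{luo}. Our counting of states follows the R\'enyi entropy argument of Ref.~\onlinecite{verstraete}. The new steps are a bound on the excitations of the pointers that holds for any spin dynamics, and its evaluation for power-law baths. We also show that thermal noise permits pointers with short-ranged correlations.

Section~\ref{model} defines the model and states the results. The sampling scheme is described in Sec.~\ref{mc} and its truncation is analyzed in Sec.~\ref{analytic}. The simpler Ohmic case is treated in Sec.~\ref{ohmic} and the sub-Ohmic case in Sec.~\ref{subohmic}. Section~\ref{long} derives the almost linear scaling. The time discretization and the implementation are dealt with in the Appendices.

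\section{Model and observables}\label{model}

In units $\hbar=\omega_c=1$ the Hamiltonian at time $u$ is
\begin{equation}
H=H_{TLS}(u)-\sigma_zF+H_B ,
\end{equation}
with $H_B=\sum_i\omega_ib_i^\dagger b_i$ and $F=\frac12\sum_i\lambda_i(b_i+b_i^\dagger)$. The spectral density $J(\omega)=\pi\sum_i\lambda_i^2\delta(\omega-\omega_i)$ has the form
\begin{equation}\label{specdens}
J(\omega)=2\pi\alpha\,\omega^se^{-\omega},\qquad 0<s\leq1 .
\end{equation}
We allow any $2\times2$ Hamiltonian $H_{TLS}(u)$ which is bounded in time, together with each of its derivatives. This includes $-\Delta\sigma_x/2$, a bias and smooth driving. The observables $P_\nu(t)=\langle\sigma_\nu(t)\rangle$, $\nu=x,y,z$, determine the reduced density $\rho(t)$.

Initially the spin is in an arbitrary state, uncorrelated with a bath state proportional to $e^{-\beta(H_B-\mu F)}$, $|\mu|\leq1$. The polarization $\mu$ shifts $F(u)$ by $\mu\alpha\Gamma(s)\re(1+iu)^{-s}$, which we absorb in $H_{TLS}(u)$. By linearity the initial spin state may be taken pure. With
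\begin{equation}
g=\alpha/4,\qquad S(\omega)=g|\omega|^se^{-|\omega|},
\end{equation}
the bath correlation $C(u)=\langle F(u)F(0)\rangle$ reads
\begin{equation}\label{corr}
C(u)=2\int_0^\infty\! d\omega\,S(\omega)\Big[\coth\frac{\beta\omega}{2}\cos\omega u-i\sin\omega u\Big].
\end{equation}
Its zero temperature limit is $C_0(u)=2g\Gamma(1+s)(1+iu)^{-1-s}$. For $u>0$ this is a superposition of decaying exponentials,
\begin{equation}\label{laplace}
C_0(u)=\int_0^\infty\! d\lambda\,\gamma(\lambda)e^{-\lambda u},\qquad|\gamma(\lambda)|=2g\lambda^s,
\end{equation}
where $\gamma(\lambda)=2g\lambda^se^{i\lambda-i\pi(1+s)/2}$.

The task is to compute the $P_\nu(t)$ within $\epsilon$ with probability at least $2/3$, for $t\geq1$ and $0<\epsilon\leq1/2$. Repetition makes the failure probability exponentially small. We count operations in real arithmetic, with elementary functions, $C(u)$ and the bare $2\times2$ propagators available. Diagonalizing a matrix has cubic cost. Drawing a real number from a Gaussian times a polynomial has a cost polynomial in the degree. Rounding errors are not tracked.

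{\em Result 1. For every $\alpha>0$, $0<s\leq1$ and $\beta_0>0$, the task can be solved with}
\begin{equation}\label{result1}
O\big((t/\epsilon)^{c}\big)
\end{equation}
{\em operations, uniformly for $\beta_0\leq\beta\leq\infty$. For $s<1$ the exponent $c$ depends on $s$ only. For $s=1$ it is $O(1+\sqrt\alpha)$.}

{\em Result 2. For every $\alpha>0$, $0<s\leq1$, $0<\beta<\infty$ and $\kappa>0$, the task can be solved with}
\begin{equation}\label{result2}
O\big(t^{1+\kappa}\,\epsilon^{-2-\kappa}\big)
\end{equation}
{\em operations.}

The prefactors depend on the listed parameters and on the bounds for $H_{TLS}$. It suffices to reach an error $O(\epsilon)$ and then rescale $\epsilon$.

\section{Monte Carlo technique}\label{mc}

\subsection{Discretized influence functional}

Divide $[0,t]$ into steps of length $h\leq1$. A product formula of order $2k$ replaces each step by $5^{k-1}$ kicks $\exp[ih_j\sigma_zF(t_j)]$, separated by unitaries of the bare spin. Here $|h_j|\leq h$, and $t_j$ lies in the step to which kick $j$ belongs. For $k=1$ one has $h_j=h$ and the $t_j$ are the midpoints. By Appendix~\ref{trotter}, a total of
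\begin{equation}\label{N}
N=O\big(t\,(t/\epsilon)^{1/2k}\big)
\end{equation}
kicks gives an error $\epsilon$. We put
\begin{equation}
\delta=\epsilon/N,\qquad L=\ln(1/\delta).
\end{equation}

For a function $f(u)=\int d\omega\,\hat f(\omega)e^{-i\omega u}$, let $[f]$ be the matrix with entries $h_jh_lf(t_j-t_l)$. Define
\begin{equation}
R_\beta=[\re C],\quad R_0=[\re C_0],\quad A=[\im C]=K-K^T,
\end{equation}
where $K$ is the strictly lower triangular part of $A$. The Gaussian average over the bath gives forward and backward spin paths $\sigma,\sigma'$ the Feynman-Vernon weight $e^{-\Phi}$, with
\begin{equation}\label{influence}
\Phi=2\zeta^TR_\beta\zeta+4i\zeta^TK\eta ,
\end{equation}
$\eta=(\sigma+\sigma')/2$ and $\zeta=(\sigma-\sigma')/2$.

If $R_\beta$ and $K$ are changed by $\Delta R$ and $\Delta K$, the reduced density changes in trace norm by at most \cite{mascherpa}
\begin{equation}\label{perturb}
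\exp\Big[\sum_{j,l}\big(2|\Delta R_{jl}|+4|\Delta K_{jl}|\big)\Big]-1 .
\end{equation}
To see this, expand $e^{-\Delta\Phi}$ in monomials of $\sigma,\sigma'$. Each monomial inserts factors $\sigma_z$ into the unperturbed unitary evolution, which gives an operator of trace norm at most one. In particular, adding $O(\delta)$ times the unit matrix to $R_\beta$ causes an error $O(\epsilon)$.

For $R\geq0$ we write $X\prec R$ if $|w^\dagger Xv|^2\leq(w^\dagger Rw)(v^\dagger Rv)$ for all $v,w$. By the Cauchy-Schwarz inequality such relations can be added. With $\tilde v(\omega)=\sum_jh_jv_je^{i\omega t_j}$ one has
\begin{equation}\label{form}
w^\dagger[f]v=\int d\omega\,\hat f(\omega)\,\tilde w(\omega)^*\,\tilde v(\omega).
\end{equation}
Hence $|\hat f_1|\leq\hat f_2$ implies $[f_1]\prec[f_2]$. The spectra of $\re C_0$, $\re C$ and $\im C$ are $S$, $S\coth(\beta|\omega|/2)$ and $-i\,{\rm sgn}(\omega)S$, so
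\begin{equation}\label{physical}
A\prec R_0\leq R_\beta .
\end{equation}

\subsection{Pointers and feedback}

Let $M=R+iY$ with real symmetric $N\times N$ matrices $R>0$ and $Y$. Prepare $N$ pointers with coordinates $r_j$ in the normalized state
\begin{equation}
\psi(r)\propto\exp(-\tfrac12r^TMr),
\end{equation}
and draw a centered real Gaussian vector $\xi$ with covariance $\Xi$. Kick $j$ is now replaced by three operations:
\begin{enumerate}
\item Pointer $j$ is translated by $\sigma_z$.
\item Its position $y_j=r_j+\sigma_j$ is measured.
\item The spin is rotated by $\exp[i\sigma_z(\xi_j-2\sum_{l<j}K_{jl}y_l)]$.
\end{enumerate}
A spin path thereby acquires the amplitude $\psi(y-\sigma)\exp[i\sigma^T(\xi-2Ky)]$.

Put $X=2K-Y$ and $y=\eta+x$. The amplitude for $\sigma$ times the conjugate amplitude for $\sigma'$ is
\begin{equation}
|\psi(x)|^2\,e^{-\zeta^TR\zeta-2i\zeta^TXx-4i\zeta^TK\eta+2i\zeta^T\xi}.
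\end{equation}
The density $|\psi|^2$ has covariance $(2R)^{-1}$. Integrating over $x$ and averaging over $\xi$ therefore reproduces (\ref{influence}) exactly, with $R_\beta$ replaced by
\begin{equation}\label{total}
\Xi+\tfrac12\big(R+XR^{-1}X^T\big).
\end{equation}
If $X\prec R$, then $\|R^{-1/2}XR^{-1/2}\|\leq1$, and the second term in (\ref{total}) is at most $R$.

For Result 1 we choose
\begin{equation}\label{M0}
M=R_0+\delta+i(K+K^T).
\end{equation}
Then $X=A\prec R$ by (\ref{physical}). Equating (\ref{total}) to $R_\beta+\delta$ gives $\Xi\geq R_\beta-R_0\geq0$, which is an admissible covariance at every temperature.

\subsection{Sampling}

Fix $\xi$ and postpone the measurements, treating the feedback as a controlled unitary. Let $\Psi_n$ be the normalized state of the spin and all pointers after kick $n$. In Sec.~\ref{analytic} we construct projectors $\Pi_n$ on the unread pointers. They depend on $y_1,\ldots,y_n$, have rank at most $D$, and satisfy
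\begin{equation}\label{leak}
\|(1-\Pi_n)\Psi_n\|\leq\delta .
\end{equation}
The norm includes the integration over $y_1,\ldots,y_n$.

A Monte Carlo run stores the conditional state of the spin and the unread pointers, a vector with at most $2D$ components. At kick $n$ it draws $y_n$ by Born's rule, rotates the spin, and then simulates the measurement $\{\Pi_n,1-\Pi_n\}$. If the second outcome occurs, the run stops and scores zero. Otherwise it continues, and at the end it scores the expectation values of the $\sigma_\nu$.

The mean score is the expectation value in the unnormalized state $\Psi_N'$ obtained by inserting $\Pi_n$ after each kick. Unitaries and projectors are contractions, so (\ref{leak}) gives
\begin{equation}
\|\Psi_n-\Psi_n'\|\leq\delta+\|\Psi_{n-1}-\Psi_{n-1}'\| .
\end{equation}
The bias due to the truncation is thus at most $2N\delta=2\epsilon$. All scores lie in $[-1,1]$, so $O(\epsilon^{-2})$ runs suffice however large $t$ is. Appendix~\ref{implementation} shows that the cost of a run is a polynomial of fixed degree in $N$ and $D$. It remains to bound $D$.

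\section{Analytical treatment}\label{analytic}

\subsection{Co-moving basis}

Fix $n$, and label kicks $j\leq n$ by $<$ and kicks $j>n$ by $>$. The state has the form
\begin{equation}\label{paths}
\Psi_n=\sum_{\sigma_<}{\cal A}(\sigma_<,y_<)\,\psi(r_<,r_>),\qquad r_<=y_<-\sigma_<,
\end{equation}
with spinors ${\cal A}$. The components of
\begin{equation}
a^{0}=(2R_{>>})^{-1/2}\big(\partial_{r_>}+M_{>>}r_>\big)
\end{equation}
are canonical annihilation operators for the unread pointers. They satisfy $a^0\psi=-Br_<\psi$, where
\begin{equation}
B=(2R_{>>})^{-1/2}M_{><}.
\end{equation}
For a real $n\times n$ matrix $G$ we pass to the co-moving operators $a=a^0+BGy_<$. On each term of (\ref{paths}) they act as multiplication by
\begin{equation}\label{split}
BG\sigma_<-B(1-G)r_< .
\end{equation}
The first part involves bounded variables. The second involves the initial pointer coordinates, whose statistics are known. Neither property depends on the spin dynamics.

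By (\ref{split}), for any complex vector $w$ the state $e^{w^\dagger a}\Psi_n$ results from the same unitary circuit with two modifications. The operator $\exp[(w^\dagger BG)_j\sigma_z]$ is inserted at kick $j$, and the initial state $\psi$ is multiplied by $\exp[-w^\dagger B(1-G)r_<]$. Under $|\psi|^2$ the vector $r_<$ has covariance $\Sigma/2$, with $\Sigma=(R^{-1})_{<<}$. Therefore
\begin{eqnarray}
\ln\|e^{w^\dagger a}\Psi_n\|^2&\leq&2\sum_j|(w^\dagger BG)_j|\nonumber\\
&&+\,w^\dagger B(1-G)\Sigma(1-G)^TB^\dagger w .\qquad
\end{eqnarray}
Choose weights $p_j>0$, collected in a diagonal matrix $p$, and use $2|z|\leq p_j+|z|^2/p_j$. This gives
\begin{eqnarray}
\|e^{w^\dagger a}\Psi_n\|^2&\leq&e^{\Tr\,p+w^\dagger Vw},\qquad V=BWB^\dagger,\label{mgf}\\
W&=&Gp^{-1}G^T+(1-G)\Sigma(1-G)^T .\nonumber
\end{eqnarray}
Kicks whose column of $BG$ vanishes need no weight and are omitted from $\Tr\,p$.

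Rotate the modes to the eigenbasis of $V$, with eigenvalues $v_i$. If $v_i=0$, the corresponding component of (\ref{split}) vanishes and the mode is empty. We call the other modes active. Let $x_i\geq0$ with $x_iv_i<1$, and let $z_i$ be independent standard complex Gaussians. Normal ordering and (\ref{mgf}) yield
\begin{eqnarray}
\Big\langle\prod_i(1+x_i)^{a_i^\dagger a_i}\Big\rangle&=&\sum_m\frac{x^m}{m!}\|a^m\Psi_n\|^2\nonumber\\
&=&\mathbb{E}_z\big\|e^{\sum_i\sqrt{x_i}z_i^*a_i}\Psi_n\big\|^2\nonumber\\
&\leq&e^{\Tr\,p}\prod_i(1-x_iv_i)^{-1},\label{moment}
\end{eqnarray}
where $m$ is a multi-index. Set $\tau_i=v_i/(1+v_i)$ and $1+x_i=\tau_i^{-1/2}$, so that $(1-x_iv_i)^{-1}=1+\sqrt{\tau_i}$.

We define $\Pi_n$ as the projector onto those Fock states $|m\rangle$ of the active modes for which
\begin{equation}\label{basis}
\prod_i\tau_i^{-m_i/2}\leq\Theta\equiv\delta^{-2}e^{\Tr\,p}\prod_i(1+\sqrt{\tau_i}).
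\end{equation}
Markov's inequality and (\ref{moment}) prove (\ref{leak}). For $0<q\leq1/2$, the number of these states is at most
\begin{equation}
\sum_m\Big(\Theta\prod_i\tau_i^{m_i/2}\Big)^{2q}=\Theta^{2q}\prod_i(1-\tau_i^q)^{-1}.
\end{equation}
Now $\sqrt{\tau_i}\leq v_i^q$. The ratio $-\ln(1-\tau_i^q)/v_i^q$ is bounded, since it tends to $1$ for $v_i\to0$ and to $0$ for $v_i\to\infty$. With a constant $c_q$ depending only on $q$, we arrive at
\begin{equation}\label{dimension}
\ln D\leq4qL+\max_n\big(\Tr\,p+c_q\Tr\,V^q\big).
\end{equation}

A useful choice is $G=(\Sigma^{-1}+p)^{-1}p$, for which $W=(\Sigma^{-1}+p)^{-1}$. Equivalently,
\begin{equation}\label{parallel}
e^TWe=\min_{e=e'+e''}\big(e'^T\Sigma\,e'+e''^Tp^{-1}e''\big).
\end{equation}
Each influence of the past may then be divided freely between a Gaussian and a bounded part.

\subsection{Two estimates}

The first estimate concerns the recent past. Let $0\leq\hat f\lesssim ge^{-|\omega|/2}$, where $\lesssim$ denotes an inequality up to a constant factor. Let a matrix $B'$ act on vectors supported in a time window of length $O(\ell)$, $\ell\geq1$, and suppose that $\|B'v\|^2\lesssim v^\dagger[f]v$. Then
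\begin{equation}\label{recent}
\Tr\,(B'B'^\dagger/h)^q\lesssim g^q\ell ,
\end{equation}
with a constant that also depends on $q$ and $k$.

By (\ref{form}) it is enough to prove this with $B'$ replaced by the map $v\mapsto\hat f^{1/2}\tilde v$ into $L^2(d\omega)$. We use the fact that $\Tr(XX^\dagger)^q$ is subadditive in $X$ for $q\leq1/2$ \cite{mccarthy}. Cut the window into $O(\ell)$ intervals $|u-u_0|\leq1/8$, each containing $O(1/h)$ kicks. On each interval expand $e^{i\omega(t_j-u_0)}$ in powers. The term of order $m$ has rank one, and after division by $\sqrt h$ its norm is
\begin{equation}
\lesssim\frac{8^{-m}}{m!}\Big(g\int d\omega\,\omega^{2m}e^{-|\omega|/2}\Big)^{1/2}\lesssim\sqrt g\,2^{-m}.
\end{equation}
Summing the $2q$-th powers over $m$ and over the intervals gives (\ref{recent}).

The second estimate concerns a smoothed one-sided exponential. With the normal distribution function ${\cal N}$ and $\lambda>0$, let
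\begin{equation}
\varphi_\lambda(x)=e^{-\lambda x}{\cal N}(x-\lambda),\quad
\hat\varphi_\lambda(\omega)=\frac{e^{-(\lambda^2+\omega^2)/2}}{2\pi(\lambda-i\omega)}.
\end{equation}
This is $e^{-\lambda^2/2}$ times the convolution of $\theta(x)e^{-\lambda x}$ with the normal density. Hence $0\leq\varphi_\lambda(x)\leq{\cal N}(x)\leq1$. Uniformly in $\lambda$,
\begin{equation}\label{tail}
|\varphi_\lambda(x)-\theta(x)e^{-\lambda x}|\leq e^{-x^2/2}.
\end{equation}
For $x<0$ this follows from ${\cal N}(x)\leq e^{-x^2/2}$. For $x\geq0$ the difference is $e^{-\lambda x}{\cal N}(\lambda-x)$. It is at most $e^{-(x^2+\lambda^2)/2}$ if $\lambda\leq x$, and at most $e^{-x^2}$ otherwise.

\section{Ohmic spectral density}\label{ohmic}

In this section and the next we take $k=1$, $q=1/2$, the pointers (\ref{M0}) and the matrix $W$ of (\ref{parallel}). Implied constants depend on $s$ only. The quantity to be bounded is the trace norm $\Tr\,V^{1/2}=\|BW^{1/2}\|_1$. Everything up to and including (\ref{future}) holds for all $0<s\leq1$.

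Put $\ell=\sqrt{2L}$ and $x_j=t_n-t_j$. A past kick is called recent if $x_j<3\ell$ and remote otherwise. We assign $p_j=h$ to recent kicks and $p_j=h/x_j$ to remote ones, so that
\begin{equation}\label{trp}
\Tr\,p\lesssim\ell+\ln t\lesssim L .
\end{equation}
Since $M_{><}=(R_0+iA)_{><}$, Eq.~(\ref{physical}) implies $\|Bv\|^2\leq2v^\dagger R_0v$. Together with $W\leq p^{-1}$ and (\ref{recent}), this shows that the recent columns of $B$ contribute $\lesssim\sqrt g\,\ell$ to the trace norm.

By (\ref{laplace}), the remote columns of $M_{><}$ equal $\int d\lambda\,\gamma(\lambda)\,e^>(e^<)^T$. Here $e^>_j=he^{-\lambda|x_j|}$ on future kicks, while $e^<_j=he^{-\lambda x_j}$ on remote kicks and zero elsewhere. These columns contribute at most
\begin{equation}\label{remote}
\int_0^\infty\! d\lambda\;2g\lambda^s\,{\cal F}(\lambda)\,{\cal P}(\lambda),
\end{equation}
where ${\cal F}=\|(R_{>>})^{-1/2}e^>\|$ and ${\cal P}=\|W^{1/2}e^<\|$.

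Let $Z=h\sqrt{N/\delta}=t/\sqrt\epsilon$, and note that $1\leq Z\leq e^{\ell^2/2}$. Because $R\geq\delta$ and $W\leq\Sigma$, both ${\cal F}$ and ${\cal P}$ are at most $Z$. The range $\lambda<Z^{-2}$ therefore contributes at most $2g$. On the remaining range we will use
\begin{equation}\label{logint}
\int_{Z^{-2}}^\infty\frac{d\lambda}{\lambda}\,e^{-\lambda\ell}\lesssim L .
\end{equation}

Consider a vector $e$ on a set $I$ of kicks, and a function $f$ with $|e_j/h-f(t_j)|\leq\epsilon_0$ on $I$. Then
\begin{equation}\label{dual}
\|(R_{II})^{-1/2}e\|\leq\Big(\int d\omega\,\frac{|\hat f|^2}{S}\Big)^{1/2}+Z\epsilon_0 .
\end{equation}
Indeed, for $v$ supported on $I$ one has $\sum_jv_j^*hf(t_j)=\int\hat f\,\tilde v^*$ and $\int S|\tilde v|^2\leq v^\dagger Rv$. The Cauchy-Schwarz inequality gives the first term, and $R\geq\delta$ gives the second.

For $e^>$ we take
\begin{equation}
f(t_n+x)=e^{\lambda\ell}\big[\varphi_\lambda(x+\ell)-\varphi_\lambda(-x-\ell)\big].
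\end{equation}
By (\ref{tail}), $\epsilon_0=2e^{\lambda\ell-\ell^2/2}$ on the future kicks. Moreover $|\hat f|\lesssim e^{\lambda\ell-\omega^2/2}|\omega|/(\lambda^2+\omega^2)$. The Gaussian absorbs the factor $e^{|\omega|}$ in $1/S$, and scaling $\omega$ with $\lambda$ gives
\begin{equation}\label{future}
{\cal F}(\lambda)\lesssim e^{\lambda\ell}\big[(g\lambda^{1+s})^{-1/2}+1\big].
\end{equation}

For the Ohmic bath it suffices to treat the whole past as bounded. Taking $e'=0$ in (\ref{parallel}),
\begin{equation}\label{pastohm}
{\cal P}(\lambda)^2\leq\sum_{x_j\geq3\ell}h\,x_je^{-2\lambda x_j}\lesssim\lambda^{-2}e^{-4\lambda\ell}.
\end{equation}
For $s=1$ the integrand of (\ref{remote}) is then $\lesssim(\sqrt g/\lambda+g)e^{-\lambda\ell}$. With (\ref{dimension}), (\ref{trp}) and (\ref{logint}) we obtain
\begin{equation}
\ln D\lesssim(1+\sqrt g)L+g .
\end{equation}
Since $e^L=O((t/\epsilon)^{3/2})$, this proves Result 1 for $s=1$.

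\section{Sub-Ohmic heat bath}\label{subohmic}

For $s<1$ the estimate (\ref{pastohm}) would make (\ref{remote}) grow as a power of $t$. This reflects the large displacement of the slow modes by a spin that stays polarized. The same displacement, however, makes the slow part of the spin path visible in the record $y$. We therefore assign the remote past to the Gaussian part of (\ref{parallel}).

Let $f(t_n-x)=e^{-2\lambda\ell}\varphi_\lambda(x-2\ell)$. Define $e'$ to equal $e^<$ on remote kicks, $hf(t_j)$ on recent kicks and zero on future kicks. By (\ref{tail}), the bound $|e'_j/h-f(t_j)|\leq e^{-2\lambda\ell-\ell^2/2}$ holds on all $N$ kicks. For $s<1$,
\begin{equation}
\int d\omega\,\frac{|\hat f|^2}{S}\lesssim\int\frac{d\omega\;e^{-4\lambda\ell}}{g|\omega|^s(\lambda^2+\omega^2)}\lesssim\frac{e^{-4\lambda\ell}}{g\lambda^{1+s}}.
\end{equation}
Thus (\ref{dual}), with $I$ the set of all kicks, bounds $e'^T\Sigma e'=e'^TR^{-1}e'$. The rest $e''=e^<-e'$ is supported on recent kicks, where $|e_j''|\leq he^{-2\lambda\ell}$. Hence $e''^Tp^{-1}e''\lesssim\ell e^{-4\lambda\ell}$, and
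\begin{equation}\label{pastsub}
{\cal P}(\lambda)\lesssim e^{-2\lambda\ell}\big[(g\lambda^{1+s})^{-1/2}+\sqrt\ell\,\big].
\end{equation}

By (\ref{future}) and (\ref{pastsub}), the integrand of (\ref{remote}) is
\begin{equation}
\lesssim e^{-\lambda\ell}\Big[\frac1\lambda+\sqrt{g\ell}\,\lambda^{(s-1)/2}+g\sqrt\ell\,\lambda^s\Big].
\end{equation}
The coupling has cancelled in the first term, so each octave of decay rates contributes a constant that is independent of $\alpha$. The other two terms integrate to $\lesssim1+g$. Collecting all contributions to (\ref{dimension}),
\begin{equation}\label{Dsub}
\ln D\lesssim L+(1+g)\sqrt L\lesssim L+(1+g)^2 .
\end{equation}
The coupling enters the bound on $D$ only through a prefactor. This completes the proof of Result 1.

\section{Long-time simulations at finite temperature}\label{long}

For $\beta<\infty$ the bath supplies more noise than the pointers need. We use the surplus to remove the algebraic tail from $M$, so that the long memory resides entirely in the classical feedback and noise. In this section $0<s\leq1$, and constants may depend on $\alpha$, $s$, $\beta$, $k$ and $q$. The window is $\ell=\ell_0\sqrt L$ with a large constant $\ell_0$.

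\subsection{Short-ranged pointers}

Define the even function
\begin{equation}
C_{\rm sl}(u)=\int_0^\infty\!\! d\lambda\,\gamma(\lambda)e^{-\lambda\ell}\big[\varphi_\lambda(u-\ell)+\varphi_\lambda(-u-\ell)\big].
\end{equation}
By (\ref{laplace}) and (\ref{tail}), it agrees with $C_0(u)$ up to $O(e^{-\ell^2/2})$ for $u\geq2\ell$. Since $|\hat\varphi_\lambda|\leq e^{-\omega^2/2}/(2\pi\lambda)$, the spectra of $\re C_{\rm sl}$ and $\im C_{\rm sl}$ are bounded in modulus by
\begin{equation}
\hat C_{\rm G}(\omega)=\frac{2g\Gamma(s)}{\pi\ell^s}\,e^{-\omega^2/2}.
\end{equation}
The inequalities $e^x-1\leq xe^x$ and $|\omega|^{s-1}\geq e^{-|\omega|}$ bound the thermal surplus from below,
\begin{equation}
S(\omega)\Big(\coth\frac{\beta|\omega|}{2}-1\Big)\geq\frac{2g}{\beta}\,e^{-(2+\beta)|\omega|}.
\end{equation}
For large $\ell_0$ the right side exceeds $3\hat C_{\rm G}$ at all $\omega$, so that
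\begin{equation}\label{surplus}
R_0+3[C_{\rm G}]\leq R_\beta .
\end{equation}

In place of (\ref{M0}) we now take
\begin{equation}\label{M1}
M=R_0+i(K+K^T)-[C_{\rm sl}]+2[C_{\rm G}]+3\delta+E ,
\end{equation}
where $E$ cancels all entries with $|t_j-t_l|>2\ell$. Such a pair with $j>l$ has $t_j>t_l$, so the first two terms give $h_jh_lC_0(t_j-t_l)$. The cancelled entries are therefore $O(e^{-\ell^2/2})$, and for large $\ell_0$
\begin{equation}\label{Enorm}
\|E\|\leq\delta\,e^{-L/q}.
\end{equation}
The matrix $M$ is banded, with bandwidth $N_b=O(\ell/h)$.

To generate feedback and noise quickly we use approximations $K'$ and $R_\beta'$ to $K$ and $R_\beta$. They are constructed in Appendix~\ref{implementation} and have entrywise errors at most $\delta/(2N)$. Put $R_1=R_0+[C_{\rm G}]$. From (\ref{surplus})--(\ref{Enorm}),
\begin{equation}
R_1+2\delta\leq R\leq R_\beta+4\delta .
\end{equation}
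With $K'$ in the feedback,
\begin{equation}
X=A+[\im C_{\rm sl}]-\im E+2(K'-K)\prec R_1+2\delta .
\end{equation}
Hence $X\prec R$. Equating (\ref{total}) to $R_\beta'+6\delta$ gives $\Xi\geq\delta$, so all weights are again positive. By (\ref{perturb}), the reduced density generated in this way is correct up to $O(\epsilon)$.

\subsection{Cost}

Only the last $N_b$ columns of $B$ can be nonzero. We take $G=1$, and $p_j=h$ on these columns. Then $\Tr\,p\lesssim\ell$ and $V=BB^\dagger/h$. Apart from $E$, the block $M_{><}$ is a block of
\begin{equation}
R_0+iA-[C_{\rm sl}]+2[C_{\rm G}]\prec4R_1 .
\end{equation}
On the relevant columns we can thus write $B=B'+B''$, with $\|B'v\|^2\leq8v^\dagger R_1v$ and $\|B''\|^2\leq\|E\|^2/\delta$. Subadditivity, (\ref{recent}), (\ref{Enorm}) and $\delta\leq h$ give
\begin{equation}
\Tr\,V^q\lesssim\ell+N(\delta/h)^qe^{-2L}\lesssim\ell .
\end{equation}
Equation (\ref{dimension}) becomes
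\begin{equation}
\ln D\leq4qL+O(\sqrt L).
\end{equation}

According to Appendix~\ref{implementation}, the preparation and each run now cost $N$ times a polynomial in $N_b$, $D$ and $L$. The degree of this polynomial is independent of $k$ and $q$. By (\ref{N}),
\begin{equation}
\frac Nt\lesssim\Big(\frac t\epsilon\Big)^{1/2k},\quad N_b\lesssim\sqrt L\,\frac Nt,\quad D\lesssim\Big(\frac t\epsilon\Big)^{7q}.
\end{equation}
Choosing $k$ large and $q$ small, and performing $O(\epsilon^{-2})$ runs, proves Result 2.

\section{Conclusions}

The dynamical sign problem of the Ohmic and sub-Ohmic spin-boson model can be removed at polynomial cost, for every coupling and temperature. The system-bath correlations that a chain of PIMC segments discards are held in a classical record and in a small quantum state. The size of that state is fixed before the simulation by (\ref{basis}). No assumption on the spin's relaxation enters, so the bounds cover coherent motion, the localized phase and the critical point alike.

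The results concern factorized preparations and the spectral densities (\ref{specdens}), a narrower setting than that of Ref.~\onlinecite{trowbridge}. For the Ohmic bath at zero temperature we claim no improvement over Ref.~\onlinecite{vilkoviskiy}. Exponents and prefactors have not been optimized, and the prefactor in (\ref{result2}) grows quickly as the temperature or $\kappa$ decreases. We have not tested the scheme numerically. Whether almost linear cost is attainable at zero temperature remains open.

\appendix

\section{Discretization error}\label{trotter}

In the interaction picture with respect to $H_{TLS}+H_B$, the generator is $H_I(u)=-\sigma_z(u)F(u)$. For $k=1$ we use the exponential midpoint rule. Suzuki's recursion \cite{suzuki} builds the formula of order $2k$ from five formulas of order $2k-2$. They act on consecutive intervals of relative signed lengths $w,w,1-4w,w,w$, where $w=(4-4^{1/(2k-1)})^{-1}$. All these intervals lie within the step. Through order $2k$, the Taylor coefficients in $h$ of the exact and the approximate step are the same noncommutative polynomials in $H_I$ and its derivatives.

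Since $F$ is unbounded, we estimate the remainder on the exact state, with the bath purified. The derivative of order $2k+1$ of either step, applied to this state, is a finite sum of integrals over bounded ranges. Each integrand is a string of operators acting on the initial state. It consists of bounded spin operators, partial kicks, an exact propagator $U$, and at most $2k+1$ fields $F^{(m)}(u)$.

Move the fields to the right. A commutator with a kick gives a bounded operator. A commutator with $U$ gives
\begin{eqnarray}
[F^{(m)}(u),U(u_2,u_1)]&=&-2\int_{u_1}^{u_2}\!du'\,\im C^{(m)}(u-u')\nonumber\\
&&\times U(u_2,u')\sigma_z(u')U(u',u_1),\qquad
\end{eqnarray}
and $\im C^{(m)}$ is integrable over the real line. After finitely many such moves, only bounded operators times products of fields on the initial state remain. Their norms are bounded by Gaussian moments, uniformly in time and in $\beta\geq\beta_0$.

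The error per step is therefore $O(h^{2k+1})$. The approximate steps are unitary, so the total error is $O(th^{2k})$. This gives (\ref{N}).

\section{Implementation}\label{implementation}

{\em Matrix elements.} Let the columns of $U$ now be the active eigenvectors of $V$. Put $d=-BGy_<$ and $\chi=Uz+d$. Since $a^0+a^{0\dagger}=(2R_{>>})^{1/2}r_>$ componentwise, the generating function $\sum_mz^m|m\rangle/\sqrt{m!}$ of the co-moving Fock states has the wave function
\begin{eqnarray}
{\cal G}_n(z;r_>)&=&\det(R_{>>}/\pi)^{1/4}\exp\big[-\tfrac12r_>^TM_{>>}r_>\nonumber\\
&&+\,\chi^T(2R_{>>})^{1/2}r_>-\tfrac12\chi^T\chi\nonumber\\
&&-\,d^\dagger Uz-\tfrac12d^\dagger d\,\big].\label{gen}
\end{eqnarray}
The matrix elements for reading $y_n$ at spin value $\sigma$ and projecting with $\Pi_n$ are generated by
\begin{equation}\label{overlap}
\int dr_>\;{\cal G}_n(z';r_>)^*\,{\cal G}_{n-1}(z;y_n-\sigma,r_>).
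\end{equation}
This Gaussian integral equals $e^{Q}$, with an explicit polynomial $Q$ of degree two in $(z'^*,z)$. The identity $\partial e^Q=(\partial Q)e^Q$ expresses each Taylor coefficient through lower ones \cite{miatto}. The set (\ref{basis}) is closed under lowering an occupation. It can therefore be enumerated starting from the vacuum, and the recursion never leaves it. Each of the at most $D^2$ coefficients costs a number of operations linear in the number of active modes.

{\em Drawing $y_n$.} Write the current state as $\sum_\sigma|\sigma\rangle\phi_\sigma$. The density of $y_n$ is the sum over $\sigma$ of the marginals of $|\phi_\sigma|^2$, evaluated at $r_n=y_n-\sigma$. The operator $r_n$ is a constant plus $a'+a'^\dagger$, with $a'$ linear in the current annihilation operators. By normal ordering, the characteristic function of each marginal is a Gaussian times a polynomial of degree below $2D$. Its coefficients are given by the overlaps $\langle a'^j\phi_\sigma|a'^l\phi_\sigma\rangle$, which stay within the set (\ref{basis}). Each marginal is thus an explicit Gaussian times a polynomial. Together with dense linear algebra for $\Xi$, $G$ and $V$, this proves the cost stated in Sec.~\ref{mc}.

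{\em Banded pointers.} For (\ref{M1}) there are at most $N_b$ active modes, and $d$ depends only on the last $N_b$ outcomes. Both $d$ and the columns of $U$ lie in the range of $B$. They are therefore $(2R_{>>})^{-1/2}$ times vectors supported on the first $N_b$ future kicks, and we store only these vectors. The diagonalization of $B^\dagger B$ and the expressions (\ref{gen}), (\ref{overlap}) then require only two quantities: the leading $N_b\times N_b$ block of $(R_{>>})^{-1}$, and the ratio of $\det R_{>>}$ at consecutive $n$. One backward Gaussian elimination of the banded matrix $R$ supplies the corresponding Schur complements for all $n$. The cost per kick is polynomial in $N_b$ and $D$.

{\em Feedback and noise.} With the Bose function $n_\beta$, the bracket in (\ref{corr}) is $(n_\beta+1)e^{-i\omega u}+n_\beta e^{i\omega u}$. For $u\geq0$ we rotate the two terms to the rays $\omega=e^{x\mp i\pi/4}$, a device also used in Refs.~\onlinecite{huang,vilkoviskiy}. The integrands are analytic for $|\im x|\leq\pi/8$. In this strip they are $O(\exp[s\,\re x-e^{\re x}/3])$, uniformly in $u$. The trapezoidal rule with spacing $\Delta x$ then has an error $O(e^{-\pi^2/(4\Delta x)})$ \cite{trefethen}, and the range $|x|=O(L)$ suffices. Hence $O(L^2)$ decaying exponentials approximate $C(u)$ within $\delta/(2N)$ for all $u\geq0$.

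We define $K'$ and $R'_\beta$ by using this sum for kicks in different steps, and the exact entries within a step. These two matrices, as well as $R$ and $Y$, are quasiseparable of order $r=O(L^2+N_b)$. That is, their entries below and above the diagonal are generated by known linear recursions with $r$ components. Sums and products of such matrices, and inverses and Cholesky factors of positive definite ones, have order $O(r)$. Their recursions can be computed in $O(Nr^3)$ operations and applied to a vector in $O(Nr^2)$ operations \cite{quasisep}. This applies to $\Xi$ as defined through (\ref{total}), and its Cholesky factor generates $\xi$. The feedback $K'y$ is a forward recursion, updated as each $y_n$ is drawn. This establishes the cost used in Sec.~\ref{long}.

\end{document}
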